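# Fast Value-at-Risk estimates with an error that depends only on the confidence level

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a deterministic approximation to the probability $p$ of a large loss of a delta–gamma portfolio of independent fat-tailed factors, such as Student variables. It keeps $k$ factors fat-tailed at a time and treats the others as Gaussian. For convex losses and tail exponents $2<\mu<4$, we prove that its relative error is at most $Cp^k$, where $C$ depends *neither on the portfolio nor on the number of factors*. For $\mu\ge4$ the error is $p^{2k/(\mu-2)}$ up to logarithms. These exponents are optimal for the formula, except possibly at isolated values of $\mu$. No dominant factor needs to exist. A weaker uniform bound holds for gammas of arbitrary sign.

## 1 Introduction

The Value-at-Risk (VaR) of an option portfolio is the loss that is exceeded with a small probability $p$. Plain Monte-Carlo needs a number of samples of order $1/p$ to locate it. Fourier methods are fast when the factors are Gaussian, or share a single random volatility [1, 2]. For *independent* fat-tailed factors, however, the transform of a quadratic portfolio is not available in closed form.

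Bouchaud and Potters [3] proposed to expand around one large move of a "dominant" factor. Their formula comes with no error bound, and it cannot be uniformly accurate: at any fixed confidence level, a sufficiently diversified portfolio loses through many small moves.

Later work has followed several lines. For a fixed quadratic form, Barbe [4] obtained the leading tail; see also [5] for polynomials. Higher-order expansions exist for sums [6, 7]. For sums of identically distributed terms, the crossover between Gaussian and one-jump behaviour is described by Nagaev's theorem [8], and corrections and error bounds are given in [9, 10]. For quadratic forms in many variables, invariance principles [11] control the absolute error, while the relative bounds of [12] concern light tails.

The construction closest to ours is Bergström's expansion of a convolution around a Gaussian [13]. Burov [14] recently developed such a hierarchy for sums of identically distributed fat-tailed variables. He showed numerically that its first correction captures both the centre and the tail.

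Here we adapt this expansion to non linear portfolios and prove that its *relative* error is bounded by a power of $p$ alone. To our knowledge, no such bound was known for any approximation to these portfolios. The reason it holds is that a small $p$ by itself makes each factor a small perturbation, whichever mechanism produces the loss.

## 2 Fat-tailed factors and delta–gamma portfolios

The $M$ factors are $e_a=\sqrt{V_a}\,Z_a$. The $Z_a$ are standard Gaussians, the $V_a>0$ have mean one, and all are independent. We assume

$$A^{-1}u^{-\mu_a/2}\le \mathbb P(V_a>u)\le A\,u^{-\mu_a/2}\quad(u\ge1),\qquad 2<\nu\le\mu_a\le\mu. \tag{1}$$

Thus $e_a$ has unit variance and tail exponent $\mu_a$. Student factors with $\mu_a$ degrees of freedom are the main example. We put $Y_a=|V_a-1|$.

The loss, assumed not identically zero, is

$$df=\sum_a\Delta_ae_a+\frac12\sum_{a,b}\Gamma_{ab}e_ae_b . \tag{2}$$

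Until Section 6, the symmetric matrix $\Gamma$ is positive semidefinite. This covers linear portfolios, short-gamma portfolios, and both test portfolios of [3]. Write $g_a=\Gamma_{aa}$, so that the mean loss is $m=\frac12\sum_ag_a$. For a level $df^*=m+x$, set

$$p=\mathcal P_>(df^*)=\mathbb P(df>df^*),\qquad L=\log(1/p).$$

The constants $c,C,p_0>0$, and those implied by $\lesssim$, depend only on $\nu,\mu,A$ and the order $k$ below. The operator and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$.

## 3 The $k$-factor approximation

Replacing $e_a$ by $Z_a$ preserves the mean of $df$, but lowers the variance of the term $\frac12g_ae_a^2$. We compensate with the truncated missing variance

$$\tau_a^2=\tfrac34\,\mathbb E\min(g_a^2Y_a^2,x^2). \tag{3}$$

For a set $S$ of factors, define $df_S$ by replacing $e_a$ with $Z_a$ for every $a\notin S$, and adding an independent centred Gaussian of variance $\sum_{a\notin S}\tau_a^2$. With $\mathcal P_S=\mathbb P(df_S>df^*)$, the approximation of order $k$ is

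$$\mathcal P^{(k)}=\sum_{j=0}^kI_j,\qquad I_j=\sum_{|S|=j}\ \sum_{S'\subset S}(-1)^{j-|S'|}\,\mathcal P_{S'} . \tag{4}$$

In particular, $\mathcal P^{(1)}=\mathcal P_\emptyset+\sum_a(\mathcal P_{\{a\}}-\mathcal P_\emptyset)$.

**Theorem 1.** *Fix $k\ge1$. For every $M$, every $\Delta$, every positive semidefinite $\Gamma$, and every level with $p\le p_0$,*

$$\left|\frac{\mathcal P^{(k)}}{p}-1\right|\le\epsilon_k(p):=\begin{cases}C\,p^k,&2<\mu<4,\\ C\,p^kL^{k+1},&\mu=4,\\ C\,p^{2k/(\mu-2)}L^C,&\mu>4.\end{cases} \tag{5}$$

To find the VaR at a small target probability $p$, one solves $\mathcal P^{(k)}=p$ for $df^*$. By continuity and (5), there is a solution in the region $\mathcal P_>\le p_0$. Every such solution is exceeded with probability $p\,(1+O(\epsilon_k(p)))$. Integrating over higher levels gives the same relative accuracy for the expected excess loss $\mathbb E(df-df^*)_+$.

The approximation is explicit. Put $z=re^{i\pi/3}$, $T=z\Gamma(1-z\Gamma)^{-1}$ and $h=z(1-z\Gamma)^{-1}\Delta$, and let

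$$\varphi_0(z)=\frac{\exp\big(\frac z2\Delta\cdot h+\frac{z^2}2\sum_a\tau_a^2\big)}{\sqrt{\det(1-z\Gamma)}},\qquad R_a(u)=\frac{1}{\sqrt{1-uT_{aa}}}\exp\frac{uh_a^2}{2(1-uT_{aa})}.$$

Square roots are continued from $z=0$, and dot products are bilinear. Equations (12) and (13) below give

$$\mathcal P^{(1)}=\frac13+\frac1\pi\int_0^\infty \mathrm{Im}\Big\{e^{-z\,df^*}\varphi_0(z)\Big[1+\sum_a\big(e^{-z^2\tau_a^2/2}\,\mathbb ER_a(V_a-1)-1\big)\Big]\Big\}\frac{dr}r . \tag{6}$$

After one diagonalization of $\Gamma$, each value of the integrand costs $O(M^2)$ operations and $M$ one-dimensional averages.

## 4 Derivation of the error bound

We use the following classical facts [15–17].

- If $Q$ is a polynomial of degree at most two in independent standard Gaussians, with standard deviation $s>0$, then $\mathbb P(\pm(Q-\mathbb EQ)>cs)\ge c$ and $\mathbb E|\nabla Q|^4\le Cs^4$. This follows from hypercontractivity and the Paley–Zygmund inequality.
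- Functions of independent standard Gaussians satisfy $\mathrm{Var}\,F\le\mathbb E|\nabla F|^2$ (Poincaré).
- For $q\ge1$, a sum of independent centred variables has $L^q$ norm comparable to that of the square root of the sum of their squares (Marcinkiewicz–Zygmund).
- Increasing events of independent variables are positively correlated (Harris).

Throughout, $p_0$ is small enough, and factors that do not appear in (2) are discarded.

### 4.1 What a small probability implies

**Lemma 1.** *If $p\le p_0$, then $x>0$. In units where $x=1$, and with $\xi_a=\Delta_a^2+g_a$,*

$$|\Delta|^2+\|\Gamma\|_F^2\lesssim1,\qquad \sum_a\mathbb E\min(g_a^2Y_a^2,1)\lesssim1,\qquad \sum_a\xi_a^{\mu_a/2}\lesssim p. \tag{7}$$

*Proof.* Given $V$, the loss has mean $m+\Theta$ and variance $s(V)^2$, where

$$\Theta=\tfrac12\sum_ag_a(V_a-1),\qquad s(V)^2=\sum_a\Delta_a^2V_a+\tfrac12\sum_{a,b}\Gamma_{ab}^2V_aV_b .$$

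If $\Gamma\ne0$, put $\beta=\sum_a\min(g_a^2Y_a^2/t^2,1)$ and choose $t>0$ so that $\mathbb E\beta=c_1:=2^{-\mu/2}/(2A)$. Since $\mathbb P(Y_a>1)\ge2c_1$, such a $t$ exists and exceeds every $g_a$. The lower bound in (1) then gives $\sum_a(g_a/t)^{\mu_a/2}\lesssim1$.

Fix $1<q<\min(2,\nu/2)$. The upper bound in (1) gives $\sum_a\mathbb E[(g_aY_a)^q;\,g_aY_a>t]\lesssim t^q$. Separating the terms with $g_aY_a\le t$ from the others in the Marcinkiewicz–Zygmund inequality, we get $\mathbb E|\Theta|^q\lesssim t^q$. The same inequality gives $\mathbb E|\Theta|\gtrsim t\,\mathbb E\sqrt\beta\gtrsim t$, because $\mathbb E\beta^2\le c_1+c_1^2$. As $\mathbb E\Theta=0$, Hölder's inequality yields $\mathbb P(\Theta\ge ct)\ge c$. If $\Gamma=0$, this holds with $t=0$.

Both $\Theta$ and $s(V)$ increase with $V$. The first Gaussian fact and Harris' inequality therefore give, for every $\sigma>0$,

$$\mathbb P(df>m+ct+c\sigma)\ge c\,\mathbb P(s(V)\ge\sigma). \tag{8}$$

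Let $\sigma_0^2=|\Delta|^2+\|\Gamma\|_F^2$. Replacing each $V_a$ by $\mathbf 1_{V_a>1}$ bounds $s(V)^2$ below by a variable in $[0,\sigma_0^2]$ with mean at least $\sigma_0^2/(2A^2)$. So $\mathbb P(s(V)\ge c\sigma_0)\ge c$. For small $p$, (8) forces $x\gtrsim t+\sigma_0$, which proves the first two bounds.

Finally, $s(V)^2\ge\Delta_a^2V_a+\frac12g_a^2V_a^2$. With $x=1$, (8) gives $p\gtrsim\mathbb P(\max_a\xi_aV_a>C)$ for a large enough $C$. By independence and the smallness of $p$, this implies $\sum_a\mathbb P(\xi_aV_a>C)\lesssim p$. Now use (1). ∎

From now on $x=1$, and $y=m+1$ denotes the level. The expansion parameter is

$$\lambda=p\quad(\mu<4),\qquad \lambda=pL\quad(\mu=4),\qquad\lambda=p^{2/(\mu-2)}\quad(\mu>4).$$

Put $X_a=\xi_aY_a$. By (1) and (7), for all $t>0$,

$$n_>(t):=\sum_a\mathbb P(X_a>t)\lesssim p\,(t^{-\mu/2}+t^{-\nu/2}). \tag{9}$$

We need three weights:

$$w_a=\mathbb E\min(X_a^2,X_a),\quad w_a^*=\mathbb E\min(X_a^3,X_a),\quad w_a'=\mathbb E[\min(X_a^2,X_a);X_a>\lambda].$$

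They satisfy $\tau_a^2\le w_a$, $\tau_a^4\le w_a^*\le w_a$, and

$$\sum_aw_a\lesssim1,\qquad\sum_aw_a'\lesssim\lambda,\qquad\sum_aw_a^*\lesssim\lambda,\qquad w_a\le2\lambda\xi_a+w_a'. \tag{10}$$

The first bound follows from (7), (9) and $\min(X_a^2,1)\le4\Delta_a^2Y_a+4\min(g_a^2Y_a^2,1)$. For the second, insert (9) in

$$\sum_aw_a'=\lambda^2n_>(\lambda)+\int_\lambda^12t\,n_>(t)\,dt+\int_1^\infty n_>(t)\,dt .$$

The last two follow from $w_a^*\le\lambda w_a+w_a'$ and $\mathbb EY_a\le2$.

### 4.2 A rotated Fourier contour

Freeze the variances at values $v_a$, regarded as a diagonal matrix $v$. Put $\Gamma_v=v^{1/2}\Gamma v^{1/2}$ and $G=v^{1/2}(1-z\Gamma_v)^{-1}v^{1/2}$. The moment generating function of the loss, analytically continued, is

$$\varphi(z;v)=\det(1-z\Gamma_v)^{-1/2}\exp(\tfrac12z^2\,\Delta\cdot G\Delta).$$

Shifting the factors by a vector $\eta$ multiplies it by $\exp(h\cdot\eta+\frac12\eta\cdot T\eta)$, where

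$$T=z\Gamma+z^2\Gamma G\Gamma,\qquad h=z\Delta+z^2\Gamma G\Delta. \tag{11}$$

For $v=1$ these are the quantities of Section 3. Averaging over a Gaussian $\eta$ and continuing analytically gives

$$\frac{\varphi(z;v+u)}{\varphi(z;v)}=R(u):=\det(1-uT)^{-1/2}\exp\big(\tfrac12h\cdot(1-uT)^{-1}uh\big). \tag{12}$$

Let $\gamma_i\ge0$ be the eigenvalues of $\Gamma_v$, and $b_i$ the components of $v^{1/2}\Delta$ in an eigenbasis. In the sector $\pi/3\le\arg z\le\pi/2$, we have $|1-z\gamma_i|\ge\sqrt3/2$ and $\mathrm{Re}[z^2/(1-z\gamma_i)]\le0$. So $\varphi$ is bounded there. Since $y>0$, the Fourier inversion integral can be rotated onto the ray $z=re^{i\pi/3}$:

$$\mathbb P(df>y\mid V=v)=\frac13+\frac1\pi\int_0^\infty\mathrm{Im}\big[e^{-zy}\varphi(z;v)\big]\frac{dr}r. \tag{13}$$

The small arc at the origin changes the usual constant $\frac12$ into $\frac13$. The formula remains valid with extra Gaussian factors $e^{z^2\tau_a^2/2}$, which have modulus at most one. It can also be averaged over $V$: for a fixed portfolio, $\varphi$ is bounded on the ray uniformly in $v$, and $\varphi-1=O(r\sum_av_a)$ for $r\le1$.

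**Lemma 2.** *On the ray, put $\rho_i=r\gamma_i$ and $W=\sum_i\big[\min(\rho_i,1)^2+r^2b_i^2/(1+\rho_i)\big]$. Then, with $c_0=1/32$,*

$$|\varphi(z;v)|\le e^{-c_0W}\prod_a(1+rg_av_a/4). \tag{14}$$

*Moreover, for every $\delta>0$ there is $C_0\ge1$ such that, for all $v$ and all $K\ge C_0(r+r^2)$,*

$$|zg_a|\le\delta K\xi_a,\qquad|T_{ab}|\le\delta K\sqrt{\xi_a\xi_b},\qquad|h_a|^2\le\delta K\xi_a(1+W), \tag{15}$$

$$\sum_a|T_{ab}|^2\le K^2\xi_b,\qquad\|T\|_F\le K,\qquad\sum_a\big(|h_a|^2+|T_{aa}-zg_a|\big)\le K(1+W). \tag{16}$$

*Proof.* For one eigenvalue,

$$|1-z\gamma|^2=1-\rho+\rho^2=\frac{1+\rho^3}{1+\rho},\qquad \mathrm{Re}\frac{z^2}{1-z\gamma}=-\frac{r^2(1+\rho)}{2(1-\rho+\rho^2)}\le-\frac{r^2}{2(1+\rho)} .$$

Also $(1+\rho/4)^4\ge(1+\rho)\big(1+\frac3{16}\min(\rho,1)^2\big)$. Hence $|\varphi|\le e^{-c_0W}\det(1+r\Gamma_v/4)$, and Hadamard's inequality gives (14).

The matrix $B=\Gamma^{1/2}v\Gamma^{1/2}$ also has eigenvalues $\gamma_i$, and $T=z\Gamma^{1/2}(1-zB)^{-1}\Gamma^{1/2}$. Since $|1-z\gamma_i|\ge(1+\rho_i)/2$,

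$$|T_{ab}|\le2r\sqrt{g_ag_b},\qquad\sum_a|T_{ab}|^2\le4r^2\|\Gamma\|g_b,\qquad\|T\|_F\le2r\|\Gamma\|_F .$$

Next, $\|zB(1-zB)^{-1}\|_F\le2\sqrt W$. So the trace norm of $T-z\Gamma$, which bounds $\sum_a|T_{aa}-zg_a|$, is at most $2r\|\Gamma\|_F\sqrt W$.

Finally, $h=z\Delta+z^2\Gamma^{1/2}q$ with $|q|^2=\sum_i\gamma_ib_i^2/|1-z\gamma_i|^2\le4W/r^3$. Thus

$$|h_a|^2\le2r^2\Delta_a^2+8rg_aW,\qquad|h|^2\le2r^2|\Delta|^2+8r\|\Gamma\|W.$$

With (7), these bounds give (15) and (16). ∎

The product in (14) is linear in each $v_a$. Its average is therefore at most $e^{rm/2}$, and multiplying by $|e^{-zy}|$ leaves $e^{-r/2}$, whatever $M$.

### 4.3 Summing over sets of factors

For a function $F$ of the variances, define

$$\mathcal F_aF=\mathbb E\,F|_{v_a=V_a},\qquad\mathcal N_aF=e^{z^2\tau_a^2/2}F|_{v_a=1},\qquad\mathcal D_a=\mathcal F_a-\mathcal N_a .$$

A set as a subscript denotes a product. Then $I_j$ has transform $\sum_{|S|=j}\mathcal D_S\mathcal N_{S^c}\varphi$.

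Given $K>0$, put $U_a=K\xi_a(V_a-1)$ and $\varrho=K+K^{\mu+4}$. We split $\mathcal D_a=\ell_a+\mathcal J_a$, where $\mathcal J_aF=\mathbb E[F|_{v_a=V_a};|U_a|>1]$ is the contribution of a jump.

**Lemma 3.** *Fix $n\ge1$ and a small enough $\delta=\delta(n)$. Suppose that (15) and (16) hold for some $z$, $v$, $W\ge0$ and $K\ge|z|+|z|^2$. Suppose also that $\mathrm{Re}\,z^2\le0$ or $\max_a|z|^2\tau_a^2\le1$. Then, summing over the sets of size $n$ on which $v_a=1$,*

$$\sum_S|\ell_S\varphi|\le C_n(\varrho\lambda)^n\,e^{c_0W}|\varphi(z;v)| . \tag{17}$$

*If the sum is restricted to sets containing a given index $a_0$, one factor $\lambda$ can be replaced by $w_{a_0}$.*

*Proof. One factor.* Let $F$, as a function of $U_a$, be analytic and bounded by one for $|U_a|\le2$. Taylor's formula and $\mathbb EU_a=0$ give

$$\ell_aF=(1-e^{z^2\tau_a^2/2})F(0)+\tfrac12F''(0)\,\mathbb E[U_a^2;|U_a|\le1]+O\big(\mathbb E\min(|U_a|^3,|U_a|)\big).$$

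With $\alpha_a=zg_a/(K\xi_a)$, we claim that

$$|\ell_aF|\lesssim\varrho\,w_a,\qquad|\ell_a(1-\alpha_aU_a)^{-1/2}|\lesssim\varrho\,w_a^* . \tag{18}$$

The first bound follows from $\tau_a^2\le w_a$. For the second, (3) and $\tau_a^4\le w_a^*$ reduce the expression, up to $O(\varrho w_a^*)$, to

$$\tfrac38\,\mathbb E\Big[z^2\big(g_a^2Y_a^2\mathbf 1_{|U_a|\le1}-\min(g_a^2Y_a^2,1)\big)\Big].$$

If $|U_a|>1$, the bracket has modulus at most $K$. If $|U_a|\le1$ and $|g_a|Y_a>1$, its modulus is at most $U_a^2\le KX_a$, and $X_a>1$. Otherwise it vanishes. Its mean is therefore $O(\varrho w_a^*)$.

*Several factors.* Introduce

$$t_{ab}=\frac{T_{ab}-zg_a\mathbf 1_{a=b}}{K\sqrt{\xi_a\xi_b}},\qquad\hat h_a=\frac{h_a}{\sqrt{K\xi_a(1+W)}} .$$

With all matrices restricted to $S$, (12) becomes

$$R=\det(1-U(\alpha+t))^{-1/2}\exp\Big(\tfrac12(1+W)\,\hat h\cdot(1-U(\alpha+t))^{-1}U\hat h\Big).$$

Regard the $t_{ab}=t_{ba}$, $\hat h_a$ and $U_a$ as free variables. For small $\delta$, $R$ is analytic and bounded by $C_ne^{c_0W/2}$ on the polydisc $|U_a|\le2$, $|t_{ab}|\le2\delta$, $|\hat h_a|\le\sqrt\delta$. By (15), this polydisc contains the actual values of $t$ and $\hat h$.

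In each variable $t_{ab}$ ($a\ne b$) and $\hat h_a$, split $R$ into its constant part, its linear part and the rest. In each $t_{aa}$, split it into its constant part and the rest. This produces a bounded number of pieces. To each piece attach a multigraph on $S\cup\{0\}$:

- Draw zero, one or two edges between $a$ and $b$, according to the part chosen for $t_{ab}$.
- Do the same between $a$ and $0$ for $\hat h_a$.
- Add two edges between $a$ and $0$ if the non-constant part in $t_{aa}$ was chosen.

Give the edges the weights

$$\kappa_{ab}=|t_{ab}|\quad(a\ne b),\qquad\kappa_{a0}=\Big(|\hat h_a|^2+\frac{|t_{aa}|}{1+W}\Big)^{1/2},$$

which are at most one, and set $\kappa_{aa}=0$. By Schwarz's lemma, a piece is bounded by $C_n(1+W)^ne^{c_0W/2}$ times the product of its edge weights.

The function $R$ is invariant under $t_{ab}\to s_as_bt_{ab}$, $\hat h_a\to s_a\hat h_a$, for any signs $s_a$. In each of its monomials, every cut of $S\cup\{0\}$ is thus crossed by an even number of the variables $t_{ab}$ ($a\neq b$) and $\hat h_a$. A piece whose graph has a *bridge*, that is, a cut consisting of one edge, therefore vanishes.

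If $a$ is isolated, the piece depends on $U_a$ only through the factor $(1-\alpha_aU_a)^{-1/2}$. Applying (18) one variable at a time gives

$$|\ell_SR|\le C_n\varrho^ne^{c_0W}\sum_{\text{bridgeless graphs}}\ \prod_{\text{edges}}\kappa\prod_{a\text{ isolated}}w_a^*\prod_{a\text{ not isolated}}w_a . \tag{19}$$

*Summation.* By (16), $\sum_a\xi_a\kappa_{ab}^2\le1$ for every $b$, including $b=0$. Also $\sum_{a,b\ge1}\xi_a\xi_b\kappa_{ab}^2\le1$. With (10), this gives

$$\sum_aw_a\kappa_{ab}^2\lesssim\lambda\quad(b\ge0),\qquad\sum_{a,b\ge1}w_aw_b\kappa_{ab}^2\lesssim\lambda^2 . \tag{20}$$

In particular, the matrix $(\sqrt{w_a}\,\kappa_{ab}\sqrt{w_b})$ has Frobenius norm $O(\lambda)$.

Fix the shape of the graph and sum over the labels of its vertices, no longer requiring them to be distinct. By (20), summing over the $i\ge1$ interior vertices of a path with fixed ends gives $O(\lambda^{1/2}\lambda^{i-1}\lambda^{1/2})=O(\lambda^i)$. Summing over a cycle of length $i\ge2$ also gives $O(\lambda^i)$. An isolated vertex gives $\sum_aw_a^*\lesssim\lambda$.

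A connected bridgeless multigraph can be built from any one of its vertices, or any one of its cycles, by successively attaching paths whose ends are already present and whose interior vertices are new [18]. The two ends may coincide. Start from $0$ in its component, and from a cycle in each other non-trivial component. Summing over the paths in reverse order, we gain one factor $\lambda$ for each vertex of $S$. This proves (17).

For the restricted sum, merge $a_0$ with $0$ and do not sum over it. Merging creates no bridge, and the weight of $a_0$ in (19) is at most $w_{a_0}$. ∎

### 4.4 Proof of Theorem 1 for $\mu\le4$

Work on the ray, with $K\ge C_0(r+r^2)$. We have $1+rg_aV_a/4\le(1+rg_a/4)(1+|U_a|)$, and by (1),

$$\mathbb E[1+|U_a|;\,|U_a|>1]\lesssim\varrho\,\xi_a^{\mu_a/2}. \tag{21}$$

By (7), these jump weights sum to $O(\varrho p)$.

Expand $\mathcal D_S=\sum_{J\subset S}\mathcal J_J\ell_{S\setminus J}$. Fix $J$ and the values of $V$ on $J$, and sum over $S\setminus J$ using (17) and (14). Then average over the jumps and sum over $J$ using (21). The terms with $i$ jumps satisfy

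$$\sum_{|S|=j}\ \sum_{J\subset S,\,|J|=i}\big|e^{-zy}\mathcal J_J\ell_{S\setminus J}\mathcal N_{S^c}\varphi\big|\lesssim\varrho^je^{-r/2}\,p^i\lambda^{j-i}. \tag{22}$$

Take $K=C_0(r+r^2)$. For $j\ge1$, the function $\varrho^je^{-r/2}/r$ is integrable, and the constant in (13) cancels in $I_j$. Since $p\le\lambda$, we obtain $|I_j|\lesssim\lambda^j$.

To bound the remainder at a fixed order $N$, expand $\prod_a\mathcal F_a=\prod_a(\mathcal N_a+\mathcal D_a)$. Group the sets of more than $N$ elements according to their $N+1$ largest elements. The transform of $p-\mathcal P^{(N)}$ is then

$$\sum_{a_0}\ \sum_{|S|=N+1,\ \min S=a_0}\mathcal D_S\prod_{b<a_0}\mathcal F_b\prod_{b>a_0,\ b\notin S}\mathcal N_b\ \varphi .$$

Fix $a_0$ and the $V_b$ with $b<a_0$, and argue as before. If $a_0\notin J$, use the restricted form of Lemma 3. If $a_0\in J$, keep its weight (21). Averaging the product in (14) over these $V_b$ simply replaces them by one. After multiplication by $e^{-zy}$, the contribution of $a_0$ is at most

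$$C\varrho^{N+1}e^{-r/2}\lambda^N\big(w_{a_0}+\xi_{a_0}^{\mu_{a_0}/2}\big).$$

The last factor has a bounded sum over $a_0$. Hence

$$|p-\mathcal P^{(N)}|\lesssim\lambda^N . \tag{23}$$

Taking $N=k+1$ and adding $|I_{k+1}|$ gives $|p-\mathcal P^{(k)}|\lesssim\lambda^{k+1}$. This proves (5) for $\mu\le4$.

### 4.5 Proof of Theorem 1 for $\mu>4$

We must replace one factor $\lambda$ by $p$. Terms with a jump already contain this factor. For the others we move the contour towards the Gaussian saddle point.

Let $\Lambda=\log\varphi_0$. On the positive part of its domain, $\Lambda'$ is convex and increases from $m$ to infinity. Let $s$ be the smaller of $2L$ and the root of $\Lambda'=y-1/L$, and put $\chi=e^{\Lambda(s)-sy}$. By (7), $s\ge c$. Every eigenvalue $\gamma$ of $\Gamma$ satisfies

$$\frac{s\gamma^2}{2(1-s\gamma)}\le\Lambda'(s)-m\le1,$$

so $1-s\gamma\ge1/(16L)$. We first show that

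$$\chi\le p+L^C\mathcal P_\emptyset . \tag{24}$$

If $s=2L$, convexity of $\Lambda'$ gives $\Lambda(s)-sm\le s/2$, hence $\chi\le p$.

Otherwise, tilt the law of $Q=df_\emptyset$ by $e^{sQ}$. It remains a Gaussian quadratic polynomial, with mean $y-1/L$ and variance $\Lambda''(s)$ between $1/(4L)$ and $CL^3$. Both $Q\le y$ and $Q\ge y+1/L$ then have probability at least $c$. Let $\omega$ be the tilted probability of $y<Q<y+1/L$. The Poincaré inequality, applied to $Q$ clipped to this interval, gives $cL^{-2}\le CL^3\sqrt\omega$. Since $\mathcal P_\emptyset\ge e^{-2}\chi\omega$, (24) follows.

Now consider $I_j$ for $j\ge1$. By (22), the ranges $r<p^j$ and $r>L^3$ contribute $O(p^j)$. In between, we use a splitting that does not depend on $z$, with $K=L^{C_1}$ and $C_1$ large. By (22), the terms with a jump contribute $O(L^Cp\lambda^{j-1})$. There remains

$$\frac1\pi\,\mathrm{Im}\int\Phi(z)\frac{dz}z,\qquad\Phi(z)=e^{-zy}\sum_{|S|=j}\ell_S\mathcal N_{S^c}\varphi .$$

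Consider the parallelogram $z=s'+re^{i\pi/3}$, with $0\le s'\le s$ and $0\le r\le L^3$, together with a small disc $|z|\le c$. There $\|(1-z\Gamma)^{-1}\|\lesssim L$ and $|z|\lesssim L^3$. For $v=1$ we have

$$T=z\Gamma^{1/2}(1-z\Gamma)^{-1}\Gamma^{1/2},\qquad T-z\Gamma=z\Gamma T,\qquad h=z\Delta+zT\Delta .$$

So (15) and (16) hold with $W=0$ if $C_1$ is large. Also $|z|^2\tau_a^2\le1$, since $\tau_a^4\lesssim\lambda$. By (12) and Lemma 3, $\Phi$ is analytic in this region, and

$$|\Phi(z)|\le L^C\lambda^j\,|e^{-zy}\varphi_0(z)| .$$

On the parallelogram, (14) applied to the law tilted by $e^{s'Q}$ gives

$$|e^{-zy}\varphi_0(z)|\le\exp\big(\Lambda(s')-s'y-r/(2L)\big),\qquad\Lambda(s')-s'y\le0 .$$

On the disc, $e^{-zy}\varphi_0$ is bounded, by (7). Moreover, $|\Phi(0)|\le n_>(1/K)^j\le L^Cp^j$. Cauchy's estimate then gives $|\Phi|\le L^Cp^j$ on $|z|=p^j$.

Deform the path into four parts:

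1. The arc from $p^je^{i\pi/3}$ to $p^j$ contributes $O(L^Cp^j)$.
2. The real segment from $p^j$ to $s$ contributes no imaginary part.
3. The segment from $s$ to $s+L^3e^{i\pi/3}$ contributes $O(L^C\chi\lambda^j)$.
4. The horizontal segment back to the ray contributes $O(L^Ce^{-L^2/2})$.

Therefore

$$|I_j|\le L^C(p\lambda^{j-1}+\chi\lambda^j). \tag{25}$$

Choose a fixed $N$ such that $\lambda^N\le p\lambda^k$. Equations (23) and (25) give $\mathcal P_\emptyset\le L^C(p+\chi\lambda)$. Since $L^C\lambda\to0$, (24) implies $\chi\le L^Cp$. Summing (25) over $k<j\le N$ and adding (23), we get $|p-\mathcal P^{(k)}|\le L^Cp\lambda^k$. This completes the proof of Theorem 1. ∎

## 5 Discussion of the result

The simplest illustration is the linear portfolio $df=M^{-1/2}\sum_ae_a$, with identical Student factors. As $M\to\infty$ at a fixed level, $p$ tends to a Gaussian tail. The dominant factor formula of [3], even summed over all $M$ configurations, is $O(M^{1-\mu/2})$. Its relative error thus tends to 100%, however small $p$ is. Theorem 1 covers this portfolio, the opposite case of a single dominant factor, and everything in between, with the same constant.

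For the two test portfolios of [3], $\mu=4$. The relative error of (6) is then $O(pL^2)$, and that of $\mathcal P^{(2)}$ is $O(p^2L^3)$. There is no need to search for the dangerous configurations, since large moves of either sign in every factor are included.

The second-order term of [3] also needs a correction. Let $e_1^*(e_2,\dots,e_M)$ solve $df=df^*$, let $P$ be the density of $e_1$, and let $\Delta_a^*$ be the deltas at $(e_1^*,0,\dots,0)$, with $\Delta_1^*>0$. Implicit differentiation shows that the coefficient of $e_a^2$ in $\int_{e_1^*}^\infty P$ is

$$\Big(\frac{\Gamma_{aa}}{2\Delta_1^*}-\frac{\Gamma_{1a}\Delta_a^*}{\Delta_1^{*2}}+\frac{\Gamma_{11}\Delta_a^{*2}}{2\Delta_1^{*3}}\Big)P(e_1^*)-\frac{\Delta_a^{*2}}{2\Delta_1^{*2}}P'(e_1^*).$$

This differs from the coefficient in Eq. (4) of [3] by $P(e_1^*)\Delta_a^*(\Gamma_{11}\Delta_a^*-\Gamma_{1a}\Delta_1^*)/\Delta_1^{*3}$. The difference vanishes when the loss depends on a single linear combination of the factors, as in both tests of [3].

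## 6 Solvable tests and a scheme for mixed portfolios

### 6.1 The exponents are attained

Take $\Gamma=0$ and identical Student factors, with $\mu$ not an even integer. The Bessel expansion of their transform gives, as $z\to0$ along the ray,

$$\psi(z):=\mathbb Ee^{(V-1)z^2/2}-1=q(z^2)+b\,(-z^2)^{\mu/2}(1+o(1)).$$

Here $b\ne0$ is real. The real polynomial $q$ vanishes for $\mu<4$, and starts with $z^4\,\mathrm{Var}(V)/8$ for $\mu>4$. We also use, for $\beta>0$,

$$\mathrm{Im}\int_0^\infty(-z^2)^{\beta/2}e^{-zx}\frac{dr}r=-x^{-\beta}\sin\frac{\pi\beta}2\int_0^\infty t^{\beta-1}e^{-t}dt. \tag{26}$$

For $\mu<4$, take $df=e_1+\dots+e_{k+1}$ and let $x\to\infty$, so that $p\asymp x^{-\mu}$. The error has transform $(e^{z^2/2}\psi(z))^{k+1}$, which is $O(r^{(k+1)\mu})$ on the whole ray. Dominated convergence and (26) give $|p-\mathcal P^{(k)}|\asymp p^{k+1}$, unless $(k+1)\mu$ is an even integer.

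For $\mu>4$, take $df=M^{-1/2}\sum_ae_a$ and $x=M^\varepsilon$, with $0<\varepsilon<1/(4k)$. This is in the one-jump range of Nagaev's theorem [8], so $p\asymp M^{1-\mu/2}x^{-\mu}$. The transform of $I_{k+1}$ is $\binom M{k+1}e^{z^2/2}\psi(z/\sqrt M)^{k+1}$.

The part $q^{k+1}$ produces derivatives of the Gaussian density at $x$, which are negligible. The rest is $O(M^{k+1}(r/\sqrt M)^{4k+\mu})$ on the ray, with a non-zero leading term of that order. By (26), $|I_{k+1}|\asymp p\,M^{-k}x^{-4k}$. By Theorem 1, $p-\mathcal P^{(k+1)}$ is of smaller order. As $\varepsilon$ is arbitrarily small, the exponent $2k/(\mu-2)$ cannot be increased.

### 6.2 Gammas of both signs

Convexity cannot be dropped from Theorem 1. Take $M=k+1$ and

$$df=\Big(\sum_ae_a\Big)^2-\Big(k+\frac12\Big)\sum_ae_a^2.$$

This form is positive along $(1,\dots,1)$, so $p\gtrsim x^{-(k+1)\mu/2}$. But it is negative definite on any $k$ coordinates, and $\tau_a^2=O(x)$. So every $\mathcal P_S$ with $|S|\le k$ decays exponentially in $x$.

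A uniform bound survives if the error is compared with the *gross* risk. For any symmetric $\Gamma$, put $\bar\Gamma=(\Gamma^2)^{1/2}$. Let $\bar p$ be the probability that the portfolio $(\Delta,\bar\Gamma)$ exceeds its own mean by $x$, and redefine $\xi_a=\Delta_a^2/x^2+\bar\Gamma_{aa}/x$.

Given $\varepsilon>0$, let $\tilde{\mathcal P}^{(k)}$ be (4), with the same $\tau_a$, computed after two changes. Each $V_a$ is reset to one when $\xi_aY_a>\bar p^{-\varepsilon}$. An independent centred Gaussian of standard deviation $\bar p^{2\varepsilon}x$ is added to the loss.

**Theorem 2.** *Let $k\ge1$ and $\mu<2k+4$. There is $\varepsilon>0$, depending only on $k,\nu,\mu,A$, such that for every $M$, $\Delta$, symmetric $\Gamma$ and level with $\bar p\le p_0$,*

$$\mathcal P_>(df^*+\bar p^{\,\varepsilon}x)-C\bar p^{\,1+\varepsilon}\le\tilde{\mathcal P}^{(k)}\le\mathcal P_>(df^*-\bar p^{\,\varepsilon}x)+C\bar p^{\,1+\varepsilon}.$$

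*Proof.* Set $x=1$ and $\Xi=\bar p^{-\varepsilon}$. Section 4.1 applies to $(\Delta,\bar\Gamma)$, with $\bar p$ in place of $p$, and $|g_a|\le\xi_a$. By (9), the two changes move the loss by more than $\bar p^{\,\varepsilon}$ with probability $O(\bar p^{\,1+\varepsilon})$. It therefore suffices to compare $\tilde{\mathcal P}^{(k)}$ with the tail of the modified loss.

Resetting changes $\ell_aF$ by $O(\mathbb E[|U_a|;X_a>1])=O(Kw_a^*)$, and does not increase the jump weights. So (18) and (21) remain valid. The proof of Lemma 3 does not otherwise use the sign of $\Gamma$.

We now invert on the imaginary axis $z=ir$, where $|\varphi|\le1$ and $\|(1-z\Gamma_v)^{-1}\|\le1$. Put

$$\Omega(v)=\sum_a\Delta_a^2v_a+\|\bar\Gamma^{1/2}v\bar\Gamma^{1/2}\|_F .$$

By (11),

$$T-z\Gamma=z^2\bar\Gamma^{1/2}H\bar\Gamma^{1/2},\qquad h-z\Delta=z^2\bar\Gamma^{1/2}q,$$

with $\|H\|_F\le\Omega(v)$ and $|q|\le\Omega(v)$. Each jump increases $\Omega$ by at most $\Xi$. Hence (15) and (16) hold throughout the argument of Section 4.4, with $W=0$ and

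$$K=C_0(r+r^4)(\Xi+\Omega)^2 .$$

Here $\Omega$ is evaluated at the background: $v=1$ for $I_{k+1}$, and for the remainder $v_b=V_b$ when $b<a_0$, with the other variances equal to one.

The two terms of $\Omega$ are norms of sums of independent Hilbert-space variables. Each variable has norm at most $2\Xi$. By (7) and (10), each sum has mean of norm $O(1)$ and total variance at most $\Xi\sum_aw_a=O(\Xi)$. Rosenthal's inequality [19] bounds the $L^n$ norm of such a centred sum by $C_n$ times the square root of its variance plus the bound on its terms. So $\mathbb E\Omega^n\le C_n\Xi^n$, uniformly in $a_0$.

The added Gaussian supplies a factor $\exp(-r^2/(2\Xi^4))$, which replaces $e^{-r/2}$ in Section 4.4. The error is thus $O(\Xi^C\lambda^{k+1})$, with $C$ independent of $\varepsilon$. Since $\mu<2k+4$, we have $\lambda^{k+1}\le\bar p^{\,1+c}$. A small enough $\varepsilon$ completes the proof. ∎

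## 7 Conclusion

For convex delta–gamma losses, the accuracy of a fast VaR formula can be controlled by the confidence level alone. Keeping one factor fat-tailed at a time gives a relative error $O(p)$ when $2<\mu<4$, and each further order gains another power of $p$, whatever the size and composition of the portfolio. For mixed gammas the guarantee is weaker, and is useful when net and gross risks are comparable.

We have not evaluated the constants or made numerical tests, so the theorems give rates and not a certified error at a particular level such as 99%. Skewed factors and general non-quadratic losses are not covered.
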